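\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,enumitem}
\usepackage[colorlinks=false]{hyperref}
\usepackage{cleveref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}[theorem]

\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\GF}{\mathrm{GF}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\Ex}{\operatorname{\mathbb{E}}}
\newcommand{\mso}{\ensuremath{\mathit{MS}_{0}}}

\title[Binary relations and the ``missing axiom'']
{Binary relations do not recover the ``missing axiom'' of matroid theory}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We prove that no second-order sentence with quantification over sets and binary relations characterises the representable matroids, even if it may use arbitrary arithmetic on ranks and arbitrary built-in predicates.
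In this generality, ternary relations do suffice.
More precisely, the smallest circuit of a given depth $d\geq 2$ that decides representability from the independent sets of an $n$-element matroid has size $2^{n^{3-o(1)}}$, a size attained by listing all the representable matroids.
The same holds for every algebraically closed field of positive characteristic.
For an arbitrary infinite field we prove the lower bound $2^{n^{2-o(1)}}$, which rules out quantification over sets, functions, and linear orders.
\end{abstract}

\maketitle

\section{Introduction}

The paper that introduced matroids already asks what must be added to the axioms in order to single out the matroids that come from matrices \cite{Whi35}.
Whether such a ``missing axiom'' exists depends on the language in which it is to be written.
V\'{a}mos \cite{Vam78} ruled out a first-order language for possibly infinite structures.
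For finite matroids, Mayhew, Newman, and Whittle ruled out a fragment of monadic second-order logic with the rank function \cite{MNW14}, and then the whole of the monadic language \mso\ built on the independence predicate \cite{MNW18}.
Their method has since been extended to gain-graphic matroids \cite{FMM25}.
They also observed that the axiom reappears in any language able to assert that a representing matrix exists.
We ask where, between these extremes, the change takes place.

The natural next step is to quantify over binary relations as well as sets.
We call such a sentence \emph{dyadic}.
A dyadic sentence can order the ground set, count, and speak of matrices over any fixed finite field.
In particular, representability over a finite field is characterised by a dyadic sentence, and this needs no appeal to Rota's Conjecture, whose proof was announced in \cite{GGW14}.
The Myhill--Nerode method of \cite{MNW18} is no longer available, since a binary relation can link the two sides of a separation in any way it likes.

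We are generous about everything except the quantifiers.
As \Cref{logic} explains, our sentences may apply any arithmetic test to ranks and cardinalities, and may use any built-in predicates on the ground set, computable or not.
A matroid is \emph{representable} if some field admits a representation of it.

\begin{theorem}
\label{dyadic}
No dyadic sentence is satisfied by exactly the representable matroids.
If $\K$ is a field with arbitrarily large finite subfields, then no dyadic sentence is satisfied by exactly the $\K$-representable matroids.
\end{theorem}

\begin{theorem}
\label{functions}
Let $\K$ be an infinite field.
No sentence whose variables range over elements, sets, unary functions, and linear orders is satisfied by exactly the $\K$-representable matroids.
\end{theorem}

The monadic cases of these statements contain the two main theorems of \cite{MNW18}, as well as Conjecture~1.2 of \cite{MNW14}.
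\Cref{dyadic} cannot be extended to higher arity: with ternary relations and one built-in predicate, there is a sentence that characterises representability (\Cref{positive}).

Both theorems come from a bound that mentions no language.
A \emph{circuit} is built from Boolean inputs and constants, using negations and AND and OR gates of unbounded fan-in.
Its \emph{size} is the number of AND and OR gates, and its \emph{depth} is the largest number of these on a directed path.
A \emph{test of order $n$} is a circuit with one input, $\Ind(X)$, for each subset $X$ of $[n]=\{1,\ldots,n\}$.
It \emph{accepts} a matroid on $[n]$ if it returns `true' when the true inputs are exactly the independent sets.

\begin{theorem}
\label{tests}
Let $d$ be a positive integer and let $0<\varepsilon<1$.
There is a number $\delta>0$ with the following property.
Let $\K$ be an infinite field.
Call a test of order $n$ \emph{accurate} if it accepts every $\K$-representable matroid on $[n]$, and accepts fewer than $2^{2^{n^{\delta}}}$ non-representable matroids.
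\begin{enumerate}[label=\textup{(\roman*)}]
\item Assume that $\K$ has arbitrarily large finite subfields.
For infinitely many $n$, every accurate test of order $n$ and depth at most $d$ has size greater than $2^{n^{3-\varepsilon}}$.
If $\K$ is also algebraically closed, this holds for all sufficiently large $n$.
\item For all sufficiently large $n$, every accurate test of order $n$ and depth at most $d$ has size greater than $2^{n^{2-\varepsilon}}$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of \textup{\Cref{dyadic,functions}}]
By Proposition~\ref{translate}, a dyadic sentence yields tests of bounded depth and size $2^{O(n^{2})}$.
A sentence as in \Cref{functions} yields tests of bounded depth and size $2^{O(n^{5/4})}$, since there are at most $n^{n}$ unary functions or linear orders on $[n]$.
If the sentence characterised the class in question, the tests would be accurate.
(For the class of all representable matroids, let $\K$ be the algebraic closure of $\GF(2)$.)
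This contradicts \Cref{tests} with $\varepsilon=1/2$.
\end{proof}

\Cref{tests} rests on two lemmas.
The first says that a representable matroid can display the result of a computation while concealing everything else about it.
Let $\Sigma$ be a finite non-empty set.
A \emph{program} over $\K$ on $\Sigma^{\ell}$ is an algebraic branching program: an acyclic directed graph with a designated source and sink, in which each arc is labelled either by an element of $\K$, or by a $\K$-valued function of one coordinate $x_{i}$.
In the second case the arc \emph{reads} coordinate $i$.
The value of the program at $x\in\Sigma^{\ell}$ is the sum, over all directed paths from the source to the sink, of the product of the labels on the path.
Its \emph{load} is the largest number of arcs that read any one coordinate.
Constant arcs do not contribute to the load.

\begin{lemma}
\label{conceal}
Let $\K$ be an infinite field, let $\Sigma$ be a finite non-empty set, and let $\ell\geq 1$, $m\geq 2$, and $n\geq(3m+2)\ell|\Sigma|$ be integers.
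There is a matroid $M$ on $[n]$, with distinct bases $B_{x}$ for $x\in\Sigma^{\ell}$, such that the following statements hold for every $Z\subseteq\Sigma^{\ell}$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Removing $\{B_{x}\colon x\in Z\}$ from the independent sets of $M$ leaves the independent sets of a matroid, $M_{Z}$.
\item If $Z$ is the zero set of a program over $\K$ with load less than $m$, then $M_{Z}$ is $\K$-representable.
\end{enumerate}
\end{lemma}

The second lemma concerns only circuits.
A random function $g\colon D\to\Gamma$ between finite sets is \emph{$k$-wise independent} if its values at any $k$ or fewer distinct points are independent and uniformly distributed.
A \emph{fibre} of $g$ is a set $g_{0}^{-1}(\gamma)$, where $\gamma\in\Gamma$ and $g_{0}$ is a possible outcome of $g$.
A \emph{circuit on $D$} has one input for each element of $D$, so it takes a value on each subset of $D$.
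Logarithms are to the base two.

\begin{lemma}
\label{restrict}
For all positive integers $d$ and $R$, there is a number $c>0$ with the following property.
Let $k$, $q$, and $a$ be positive integers satisfying
\begin{equation}
\label{range}
q\geq 3,\qquad a\geq 1/c,\qquad 24k^{1/R}\log k\leq a\leq ck,
\end{equation}
and let $h=(Rd+2)a$.
Let $g\colon D\to\Gamma$ be $k$-wise independent, where $|D|=q^{h}$ and $|\Gamma|=q$.
For every circuit on $D$ with depth at most $d$ and size at most $q^{ck}$, there are disjoint sets $A,\Lambda\subseteq D$ such that:
\begin{enumerate}[label=\textup{(\roman*)}]
\item the circuit takes the same value on $A\cup Y$ for every $Y\subseteq\Lambda$;
\item $|\Lambda|\geq q^{a}$; and
\item $A$ is a union of $Rd$ sets, each of which is an intersection of at most $h$ fibres of $g$.
\end{enumerate}
\end{lemma}

In \Cref{systems} we construct highly independent functions whose fibres are zero sets of programs with small load.
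Then $M_{A}$ is representable, and the test cannot tell it from any of the matroids $M_{A\cup Y}$.
There are far too many of these for all to be representable, because of a theorem of Nelson \cite[Theorem~1.1]{Nel18}: \emph{for $n\geq 12$, at most $2^{n^{3}/4}$ matroids on $[n]$ are representable.}

The passage from quantifiers to circuits, and the use of random restrictions, go back to Ajtai \cite{Ajt83} and to Furst, Saxe, and Sipser \cite{FSS84}.
Ajtai and Wigderson \cite{AW89} introduced pseudorandom restrictions.
The closest precedent for our strategy is the proof by Chen et al.\ \cite{CHO22} that bounded-depth circuits cannot recognise the truth tables of very small circuits (see also \cite{CKLM19}).
There too, a restriction with a short description trivialises the circuit and leaves many inputs free.
However, the derandomised switching lemmas of \cite{TX13,Lyu22} use at least of the order of $\log^{2}S$ random bits for circuits of size $S$.
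A representable matroid has room for only $n^{3}$ bits, so those lemmas stop well short of the dyadic range $S=2^{O(n^{2})}$.
The point of Lemma~\ref{restrict} is that it needs only $O(\log S/\log q)$-wise independence.
Its proof plucks sunflowers, as in \cite{Raz85,Ros14}, in order to sparsify a formula, as in \cite{GMR13}, and it uses the notion of spread from \cite{ALWZ21}.
Sunflower lemmas under limited independence have been proved by Cavalar et al.\ \cite{CFM25,CFM26}; we prove the version that we need directly.

Nelson's theorem provides a test of depth two, with an AND gate for each representable matroid and a single OR gate.
\Cref{tests} shows that this list is essentially the best description there is.

\begin{corollary}
\label{tight}
Fix $d\geq 2$.
The least size of a test of order $n$ and depth at most $d$ that accepts exactly the representable matroids on $[n]$ is $2^{n^{3-o(1)}}$.
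The same is true for the matroids representable over any fixed algebraically closed field of positive characteristic.
\end{corollary}

The next two statements follow from \Cref{tests} in the same way as \Cref{dyadic}.
Nelson and van der Pol \cite{NvdP18} proved the second, with a much better count, in the case that the sentence is Ingleton's inequality.

\begin{corollary}
\label{characteristic}
Let $p$ be a prime.
No dyadic sentence is satisfied by exactly those matroids that are representable over a field of characteristic $p$.
\end{corollary}

\begin{corollary}
\label{impostors}
If every representable matroid satisfies the dyadic sentence $\psi$, then for some $\delta>0$ and all large $n$, at least $2^{2^{n^{\delta}}}$ matroids on $[n]$ satisfy $\psi$.
Thus almost all matroids that satisfy $\psi$ are non-representable.
\end{corollary}

We leave a gap for fields such as $\mathbb{R}$ and $\GF(p)(t)$.
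There we prove only that the exponent lies between $2$ and $3$, and we do not know if a dyadic sentence exists.

\Cref{logic} describes the languages and translates sentences into tests.
Lemmas~\ref{conceal} and~\ref{restrict} are proved in \Cref{first,second}.
\Cref{systems} constructs two families of independent functions, and \Cref{final} proves \Cref{tests}.
Our matroid terminology is that of Oxley \cite{Oxl11}.

\section{Second-order logic}
\label{logic}

We interpret sentences in matroids with ground set $[n]$.
Each variable has a \emph{sort}, which specifies, for each $n$, the finite set over which the variable ranges.
Examples are the elements of $[n]$, the subsets of $[n]$, the functions from $[n]$ to $[n]$, the linear orders on $[n]$, and the relations on $[n]$ of a fixed arity.

An \emph{atomic formula} consists of a finite list of variables and an arbitrary rule that determines a truth value from the following data:
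\begin{enumerate}[label=(\arabic*)]
\item the number $n$;
\item the values of the listed variables; and
\item the ranks of the values of the listed set variables.
\end{enumerate}
\emph{Formulas} are built from atomic formulas by using $\neg$, $\land$, and $\exists$, and they are interpreted in the usual way.
A \emph{sentence} is a formula with no free variables.
It is \emph{dyadic} if each of its variables ranges over elements, sets, or binary relations.

Thus $X\subseteq Y$, $\Ind(X)$, and $(x,y)\in T$ are atomic formulas.
So are `$r(X)+|Y|\leq r(Z)$', `$r(X)$ is prime', and `$x$ precedes $y$ in the natural order on $[n]$'.
A compound term, such as $r(X\cup Y)$, is handled by quantifying a new variable equal to $X\cup Y$.
Hence every sentence in the languages of \cite{MNW14} and \cite{MNW18} is equivalent to one of ours that uses only element and set variables.

\begin{proposition}
\label{translate}
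Let $\beta\geq 1$, and let $\psi$ be a sentence in which every variable has $2^{O(n^{\beta})}$ possible values.
There is an integer $d$ such that, for each $n$, some test of order $n$, depth at most $d$, and size $2^{O(n^{\beta})}$ accepts exactly the matroids on $[n]$ that satisfy $\psi$.
\end{proposition}

\begin{proof}
The statement $r(X)\geq j$ is the OR of the inputs $\Ind(Y)$, where $Y$ ranges over the $j$-element subsets of $X$.
Fix values for the variables of an atomic formula with $b$ set variables.
The formula is then an OR, over at most $(n+1)^{b}$ lists $(j_{1},\ldots,j_{b})$, of the AND of the statements $r(X_{i})\geq j_{i}$ and $\neg(r(X_{i})\geq j_{i}+1)$.
Now make a node for each subformula of $\psi$ and each assignment to its free variables.
A conjunction becomes an AND gate, and an existential quantifier becomes an OR gate.
The depth is bounded in terms of $\psi$, and the number of gates is $2^{O(n^{\beta})}$.
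\end{proof}

\begin{proposition}
\label{positive}
For each finite field $\F$, the $\F$-representable matroids are characterised by a dyadic sentence whose atomic formulas express only equality, membership, and independence.
The representable matroids are characterised by a sentence whose variables range over sets and ternary relations.
\end{proposition}

\begin{proof}
An $n\times n$ matrix over $\F$ is encoded by $|\F|$ binary relations, and a vector by $|\F|$ sets.
To say that a vector is in the kernel of a matrix, we assert that there is a linear order, and a second matrix recording the partial sums along each row, with every final sum equal to zero.
So we can say that there is a matrix such that, for every $X$, the set $X$ is dependent exactly when it contains the support of a non-zero vector in the kernel.

There are at most $2^{2n^{3}}$ representable matroids on $[n]$, by Nelson's theorem when $n\geq 12$, and because $2^{n}\leq 2n^{3}$ when $1\leq n\leq 11$.
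For each $n$, fix a surjection from the pairs of ternary relations on $[n]$ to these matroids.
Let the atomic formula $\mathrm{In}(T,T',X)$ say that $X$ is independent in the image of $(T,T')$.
The required sentence is $\exists T\,\exists T'\,\forall X\,(\Ind(X)\leftrightarrow\mathrm{In}(T,T',X))$.
\end{proof}

The last sentence is of no use as an axiom, since the predicate $\mathrm{In}$ does all the work.
It shows that no method which tolerates built-in predicates can go beyond arity two.

\section{Proof of Lemma~\ref{conceal}}
\label{first}

Throughout this section, $\K$ is an infinite field.
By joining programs in series or in parallel, we can form products and linear combinations of their values, and the load is at most the sum of the loads.

\begin{proposition}
\label{closure}
If $Z_{1}$ and $Z_{2}$ are the zero sets of programs on $\Sigma^{\ell}$ with loads $m_{1}$ and $m_{2}$, then $Z_{1}\cup Z_{2}$ and $Z_{1}\cap Z_{2}$ are zero sets of programs with load at most $m_{1}+m_{2}$.
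\end{proposition}

\begin{proof}
Let the values of the programs be $P_{1}$ and $P_{2}$.
For the union we use $P_{1}P_{2}$.
For the intersection we use $P_{1}+\lambda P_{2}$, where $\lambda\in\K$ differs from $-P_{1}(x)/P_{2}(x)$ for each of the finitely many $x$ with $P_{2}(x)\neq 0$.
\end{proof}

The next result is a form of Valiant's expression of a branching program as a determinant \cite{Val79}.

\begin{proposition}
\label{determinant}
Let $P$ be the value of a program on $\Sigma^{\ell}$ with load less than $m$.
There are $m\ell\times m$ matrices $A(i,\sigma)$, for $(i,\sigma)\in[\ell]\times\Sigma$, such that
\[
A(x)=[\,A(1,x_{1})\mid\cdots\mid A(\ell,x_{\ell})\,]
\]
has rank $m\ell$ when $P(x)\neq 0$, and rank $m\ell-1$ when $P(x)=0$.
\end{proposition}

\begin{proof}
Add isolated arcs until the first coordinate is read by exactly $m-1$ arcs, and every other coordinate by exactly $m$.
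Number the reading arcs $e_{1},\ldots,e_{m\ell-1}$, so that every directed path meets them in increasing order.
Let $L=L(x)$ be the diagonal matrix of their labels.

For vertices $y$ and $z$, let $\omega(y,z)$ be the sum of the products of the labels along the directed paths from $y$ to $z$ that use only constant arcs.
Let $N_{ij}=\omega(\text{head of }e_{i},\text{tail of }e_{j})$, so that $N$ is strictly upper triangular.
Let $u_{j}=\omega(\text{source},\text{tail of }e_{j})$, let $v_{i}=\omega(\text{head of }e_{i},\text{sink})$, and let $\omega_{0}=\omega(\text{source},\text{sink})$.
Grouping paths by the reading arcs that they use, we find that
\[
P(x)=\omega_{0}+u^{T}L(I-NL)^{-1}v=
\det\begin{bmatrix}I-NL&v\\-u^{T}L&\omega_{0}\end{bmatrix},
\]
since $\det(I-NL)=1$.
For the same reason, this matrix has rank at least $m\ell-1$.
Its $j$th column depends only on the coordinate read by $e_{j}$.
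We assign the last column, which is constant, to the first coordinate, and sort the columns by coordinate.
\end{proof}

The ranks of other unions of the blocks $A(i,\sigma)$ may reveal a great deal about the program.
We conceal them by placing the blocks between two further layers.
Let $\mu=3m+2$.
For $J\subseteq[\ell]\times\Sigma$, let $u=u(J)$ be the number of indices in $[\ell]$ that occur in no member of $J$, and let $s=s(J)=|J|-(\ell-u)$.
Then $u=s=0$ if and only if $J$ is equal to $J_{x}=\{(i,x_{i})\colon i\in[\ell]\}$ for some $x\in\Sigma^{\ell}$.
Define
\[
\pi(J)=2(m+1)(\ell-u)+\min\{m\ell+(m+1)u,\ m|J|+(m+1)s\}.
\]
Note that $\pi(J)=\mu|J|$ when $s=0$.

\begin{proposition}
\label{layers}
Let $Z$ be the zero set of a program on $\Sigma^{\ell}$ with load less than $m$.
There are subspaces $V(i,\sigma)$ of $\K^{\mu\ell}$, for $(i,\sigma)\in[\ell]\times\Sigma$, such that the sum of the subspaces indexed by $J$ has dimension $\pi(J)-1$ if $J=J_{x}$ for some $x\in Z$, and dimension $\pi(J)$ otherwise.
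\end{proposition}

\begin{proof}
Take the matrices from Proposition~\ref{determinant}.
Let $I_{i}$ be the matrix with $m+1$ columns and $\ell$ groups of $m+1$ rows, which is the identity in group $i$ and zero elsewhere.
Consider the $\mu\ell\times\mu$ matrices
\[
U(i,\sigma)=\begin{bmatrix}
I_{i}&0&0\\
*&A(i,\sigma)&0\\
*&*&I_{i}
\end{bmatrix},
\]
where the starred entries of all these matrices are distinct indeterminates.
We will show that the matrix $U_{J}$, formed from the blocks indexed by $J$, has the required rank.
This suffices.
As $\K$ is infinite, we can give the indeterminates values in $\K$ without making any non-zero subdeterminant of any $U_{J}$ vanish, and then let $V(i,\sigma)$ be the column space of $U(i,\sigma)$.

The right-hand columns of the blocks contribute $(m+1)(\ell-u)$ to the rank of $U_{J}$.
We delete them, along with the rows in which they are non-zero.
For each $i$ that occurs in $J$, choose one pair $(i,\sigma_{i})\in J$, and subtract the left-hand columns of its block from those of every other block $U(i,\sigma)$ in $U_{J}$.
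Now the chosen left-hand columns are the only columns that are non-zero in the top layer, and they are independent there.
They contribute another $(m+1)(\ell-u)$ to the rank, and we delete them and the top layer.
What remains has the form
\[
H=\begin{bmatrix}*&A_{J}\\ *&*\end{bmatrix}.
\]
Here $A_{J}$ is the $m\ell\times m|J|$ matrix formed from the blocks $A(i,\sigma)$ indexed by $J$.
It is bordered by $(m+1)s$ columns and $(m+1)u$ rows, and the entries of the border are algebraically independent over $\K$.

Let $\rho$ be the rank of $A_{J}$.
Appending a column of new indeterminates to a matrix raises its rank by one, unless its rows are already independent.
The same holds with rows and columns exchanged.
Therefore the rank of $H$ is
\begin{equation}
\label{three}
\min\{m\ell+(m+1)u,\ \ m|J|+(m+1)s,\ \ \rho+(m+1)(s+u)\}.
\end{equation}
If $J=J_{x}$, this is $\rho$, which is $m\ell-1$ or $m\ell$ according to whether or not $x\in Z$.

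Assume that $s$ and $u$ are not both zero.
The chosen pairs provide $m(\ell-u)$ columns of some matrix $A(x)$, so $\rho\geq m(\ell-u)-1$.
Hence the third term in \eqref{three} exceeds the first by at least $(m+1)s-mu-1$, and exceeds the second by at least $(m+1)u-ms-1$.
The former quantity is non-negative if $s\geq u$, and the latter is non-negative if $u\geq s$.
So the third term can be omitted, and $U_{J}$ has rank $\pi(J)$.
\end{proof}

We use the following standard consequence of Rado's theorem \cite{Rad42} (see \cite{Lov77} or \cite[Section~11.2]{Oxl11}).
Given finitely many subspaces $V_{e}$ of a finite-dimensional vector space over an infinite field, generic vectors $v_{e}\in V_{e}$ represent the matroid with rank function
\[
r(X)=\min_{Y\subseteq X}\Bigl(\dim\sum_{e\in Y}V_{e}+|X-Y|\Bigr).
\]

\begin{proof}[Proof of \textup{Lemma~\ref{conceal}}]
We construct matroids on $E=[\ell]\times\Sigma\times[\mu]$.
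They can be extended to $n$ elements by adding loops.
Let $B_{x}=J_{x}\times[\mu]$.

Let $Z$ be the zero set of a program with load less than $m$.
Assign the subspace $V(i,\sigma)$ from Proposition~\ref{layers} to each element of the form $(i,\sigma,j)$, and choose generic vectors.
Let $r_{Z}$ be the rank function of the resulting $\K$-representable matroid.
The empty set is the zero set of a constant program, and we let $M$ be the matroid with rank function
\[
r_{\emptyset}(X)=\min_{J}\bigl(\pi(J)+|X-(J\times[\mu])|\bigr).
\]
Each $B_{x}$ is a basis of $M$, since $r(M)\leq\mu\ell$ and $\pi(J)=\mu|J|$ for every $J\subseteq J_{x}$.
In general, $r_{Z}(X)$ is the least of $r_{\emptyset}(X)$ and the numbers $\mu\ell-1+|X-B_{x}|$, for $x\in Z$.
As $r_{\emptyset}(X)\leq\min\{|X|,\mu\ell\}$, such a number is less than $r_{\emptyset}(X)$ only when $X=B_{x}$.
Thus
\begin{equation}
\label{rank}
r_{Z}(X)=\begin{cases}
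r_{\emptyset}(X)-1&\text{if $X=B_{x}$ for some $x\in Z$,}\\
r_{\emptyset}(X)&\text{otherwise.}
\end{cases}
\end{equation}
This proves (ii).

For (i), let $Z$ be arbitrary and define $r_{Z}$ by \eqref{rank}.
An integer-valued function $r$ with $r(\emptyset)=0$ is a matroid rank function if and only if
\[
0\leq r(X\cup e)-r(X)\leq 1\quad\text{and}\quad
r(X\cup e)+r(X\cup f)\geq r(X\cup\{e,f\})+r(X)
\]
for all $X$ and all distinct $e,f\notin X$.
Distinct sets $B_{x}$ differ in at least $2\mu$ elements, so each of these inequalities involves at most one of them.
It therefore suffices to consider the cases $Z=\emptyset$ and $Z=\{x\}$.
These have been covered, as $\{x\}$ is the zero set of a program with load one: multiply the indicator functions of the $\ell$ coordinates of $x$, and subtract one.
\end{proof}

\section{Proof of Lemma~\ref{restrict}}
\label{second}

In this section $g\colon D\to\Gamma$ is $k$-wise independent, $k\geq 8$, and $|\Gamma|=q\geq 3$.
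We give the names $0$, $1$, and $*$ to three elements of $\Gamma$.
A \emph{term} is a function $T$ from a subset $\dom T$ of $D$ to $\{0,1\}$.
We regard it as a set of pairs, so its \emph{size} is $|\dom T|$.
A subset of $D$ \emph{satisfies} $T$ if its indicator function extends $T$.
A \emph{DNF} is a set of terms, and it is true on a subset if at least one of its terms is satisfied.
Its \emph{width} is the largest size of a term.
A DNF of width zero is constant.
Let
\[
\kappa=64k^{3}q^{6}.
\]

In the next proof it is important that each degree has its own moment.
Using one moment throughout would replace the exponent $k$ by about $k/w$.

\begin{proposition}
\label{hitting}
Let $\mathcal{F}$ be a non-empty family of terms of size $w$, where $1\leq w\leq k/2$.
Assume that, for each $I\subseteq D$, at most $\kappa^{-|I|}|\mathcal{F}|$ of these terms have $I$ contained in their domain.
Then the probability that $g$ extends no member of $\mathcal{F}$ is at most $q^{-k}$.
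\end{proposition}

\begin{proof}
For $x\in\dom T$, let $\xi_{T,x}$ be $q-1$ if $g(x)=T(x)$, and $-1$ otherwise.
This variable has mean zero.
Let $T$ be uniform in $\mathcal{F}$, and write
\[
F=\Ex_{T}\prod_{x\in\dom T}(1+\xi_{T,x})=1+\sum_{i=1}^{w}F_{i},
\qquad
F_{i}=\binom{w}{i}\Ex_{T,I}\prod_{x\in I}\xi_{T,x},
\]
where $I$ is a uniform $i$-element subset of $\dom T$.
If $g$ extends no member of $\mathcal{F}$, then $F=0$, so $|F_{i}|\geq 2^{-i}$ for some $i$.

Fix $i$, and let $N$ be the even integer $2\lfloor k/(2i)\rfloor$, so that $k/2\leq iN\leq k$.
Expand $F_{i}^{N}$ by using independent copies $(T_{1},I_{1}),\ldots,(T_{N},I_{N})$ of $(T,I)$.
Each product in the expansion involves at most $k$ values of $g$.
Its expectation over $g$ is therefore zero if some point lies in exactly one of the sets $I_{j}$, and it is always at most $q^{iN}$ in absolute value.

Let $b_{j}=|I_{j}\cap(I_{1}\cup\cdots\cup I_{j-1})|$.
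If no point lies in exactly one set, then $b_{1}+\cdots+b_{N}\geq iN/2$.
The earlier sets cover at most $k$ points, so, conditional on them, the probability that $b_{j}\geq b$ is at most $(k/\kappa)^{b}$.
There are at most $(i+1)^{N}\leq 2^{iN}$ possible sequences $(b_{1},\ldots,b_{N})$.
Hence
\[
\Ex_{g}F_{i}^{N}\leq w^{iN}q^{iN}2^{iN}(k/\kappa)^{iN/2}.
\]
By Markov's inequality,
\[
\Pr(|F_{i}|\geq 2^{-i})\leq\bigl(4wq\sqrt{k/\kappa}\bigr)^{iN}\leq(2q)^{-2iN}\leq(2q)^{-k}.
\]
We finish by summing over the $w\leq 2^{k}$ values of $i$.
\end{proof}

We do not try to turn a DNF into a decision tree in one step.
Instead we reduce its width by a large factor, at the price of a few queries.

\begin{proposition}
\label{round}
Let $a$, $t$, and $v$ be positive integers such that $2v\leq k$ and $t+v\leq k$, and such that $\theta=(24\log k)/a$ is at most one.
Let $\Phi$ be a DNF of width at most $v$, whose terms have their domains in $\Lambda\subseteq D$.
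Let $g_{1},\ldots,g_{a}$ be independent copies of $g$, and put
\[
A'=\{x\in\Lambda\colon g_{1}(x)=1\},\qquad
\Lambda'=\{x\in\Lambda\colon g_{1}(x)=\cdots=g_{a}(x)=*\}.
\]
With probability at least $1-(2|D|+1)^{v}q^{-k}-q^{-at/2}$, there is a set $J\subseteq\Lambda'$, with $|J|<t$, such that for every $Y_{0}\subseteq J$, the function
\[
Y\mapsto\Phi(A'\cup Y_{0}\cup Y)\qquad(Y\subseteq\Lambda'-J)
\]
is given by a DNF of width less than $\theta v$.
\end{proposition}

\begin{proof}
Let $\lambda=2\kappa$.
Before making any random choices, we simplify $\Phi$.
Suppose that there is a term $C$, possibly empty, and an integer $i\geq 1$, such that more than $\lambda^{i}$ terms of the current DNF have size $|C|+i$ and contain $C$.
Choose such a pair with $i$ as small as possible, and record the family $\mathcal{F}$ of the differences $T-C$, for those terms $T$.
Then replace all the terms that contain $C$ by the single term $C$.
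Each step reduces the number of terms, so after at most $(2|D|+1)^{v}$ steps we reach a DNF, $\Phi'$, to which no step applies.
It has width at most $v$.
By considering $C=\emptyset$, we see that $|\Phi'|\leq 1+\lambda+\cdots+\lambda^{v}\leq 2\lambda^{v}$.

\begin{claim}
With probability at least $1-(2|D|+1)^{v}q^{-k}$, the formulas $\Phi$ and $\Phi'$ agree on $A'\cup Y$ for every $Y\subseteq\Lambda'$.
\end{claim}

\begin{proof}
Consider a step, with its $C$, $i$, and $\mathcal{F}$.
By the minimality of $i$, a term of size $j$, where $1\leq j\leq i$, is contained in at most $\lambda^{i-j}<\lambda^{-j}|\mathcal{F}|$ members of $\mathcal{F}$.
There are $2^{j}$ terms with a given domain of size $j$, so $\mathcal{F}$ satisfies the hypotheses of Proposition~\ref{hitting}.
Hence, with the stated probability, $g_{1}$ extends a member of every recorded family.

If $g_{1}$ extends $T-C$, then every set $A'\cup Y$ satisfies $T-C$.
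Such a set satisfies $C$ only if it satisfies $T$.
It follows that the step does not change the value of the formula on any of these sets.
\end{proof}

Let $j=\lceil\theta v\rceil$, so that $1\leq j\leq v$.
Let $\mathcal{S}$ be the family of $j$-element sets that are contained in the domain of a term of $\Phi'$.
As $k\geq 8$, we have $4\lambda\leq(kq)^{6}\leq q^{12\log k}$, and so
\[
|\mathcal{S}|\leq 2\lambda^{v}2^{v}\leq(4\lambda)^{v}\leq q^{12v\log k}\leq q^{aj/2}.
\]
Let $N=\lceil t/j\rceil$, so that $t\leq jN\leq k$.
A fixed set of $jN$ points is contained in $\Lambda'$ with probability at most $q^{-ajN}$.
The probability that $\Lambda'$ contains $N$ pairwise disjoint members of $\mathcal{S}$ is therefore at most $|\mathcal{S}|^{N}q^{-ajN}\leq q^{-at/2}$.

Assume that this does not happen.
Let $J$ be the union of a maximal collection of pairwise disjoint members of $\mathcal{S}$ inside $\Lambda'$.
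Then $|J|\leq j(N-1)<t$, and the domain of each term of $\Phi'$ has at most $j-1<\theta v$ points in $\Lambda'-J$.
Together with the claim, this proves the result.
\end{proof}

\begin{proof}[Proof of \textup{Lemma~\ref{restrict}}]
Put
\[
b=(Rd+3)R+1,\qquad c=\frac{1}{8b},\qquad t=\Bigl\lfloor\frac{k}{ba}\Bigr\rfloor,\qquad w=Rt.
\]
From \eqref{range} we have $k\geq a\geq 8b$ and $t\geq 8$, and also $4ck\leq at\leq k/b$.
In particular, $t+w\leq 2w\leq k$, and the circuit has size at most $q^{at/4}$.
Furthermore, $\theta=(24\log k)/a\leq k^{-1/R}$.
For $v\leq w$ we have
\[
(2|D|+1)^{v}\leq q^{(h+1)w}\leq q^{(b-1)at}\leq q^{k-at},
\]
so the probability of failure in Proposition~\ref{round} is at most $2q^{-at/2}$.

We maintain disjoint sets $A$ and $\Lambda$, starting with $A=\emptyset$ and $\Lambda=D$.
We regard each gate as a function of $Y\subseteq\Lambda$, by evaluating it on $A\cup Y$.
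In a \emph{round}, we choose $A'$ and $\Lambda'$ as in Proposition~\ref{round}, using new copies of $g$, and replace $(A,\Lambda)$ by $(A\cup A',\Lambda')$.
There will be $d$ phases, each consisting of $R$ rounds.
We ensure that, after phase $e$, every gate of depth at most $e$ is computed by a decision tree of depth at most $w$.
This holds for the inputs when $e=0$, and it is not affected by negations or by later rounds.

At the start of phase $e$, each OR gate of depth $e$, and the negation of each AND gate of depth $e$, is given by a DNF of width at most $w$.
We arrange that, after $i$ rounds of the phase, each of these functions is computed by a decision tree of depth at most $it$, whose leaves are labelled by DNFs of width at most $\theta^{i}w$.
In the next round, we apply Proposition~\ref{round} to every non-constant DNF at a leaf of one of these trees.
When it succeeds, we extend the leaf by querying the elements of $J$.
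Since $a\geq 8b\geq 32R$, the probability that any application fails is at most
\[
q^{at/4}\cdot 2^{Rt}\cdot 2q^{-at/2}<\tfrac{1}{2}.
\]

We also want $\Lambda$ to remain large.
By pairwise independence, the variance of $|\Lambda'|$ is at most its mean, $q^{-a}|\Lambda|$.
If this mean is at least $8$, then Chebyshev's inequality shows that $|\Lambda'|\geq\frac{1}{2}q^{-a}|\Lambda|$ with probability at least $1/2$.
We fix an outcome in which this inequality holds and all the applications succeed.
After $i\leq Rd$ rounds in total, we then have
\[
|\Lambda|\geq 2^{-i}q^{h-ia}\geq 2^{-Rd}q^{2a}\geq 2q^{a},
\]
and the same estimate shows that the mean is indeed always at least $8$.

Since $\theta^{R}w\leq w/k<1$, the DNFs at the leaves are constant after $R$ rounds.
This completes the phase.
After the last phase, the output is computed by a decision tree of depth at most $w$.
Remove from $\Lambda$ the elements that this tree queries when $Y=\emptyset$.
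Now (i) holds, and (ii) holds because $w\leq k\leq q^{a}$.
The set added to $A$ in round $i$ is an intersection of $(i-1)a+1\leq h$ fibres, which gives (iii).
\end{proof}

\section{Independent functions}
\label{systems}

Let $\K$ be an infinite field.
A \emph{$(k,q,h)$-system} over $\K$ consists of a set $D\subseteq\Sigma^{\ell}$ with $q^{h}$ elements, a $k$-wise independent function $g\colon D\to\Gamma$ with $|\Gamma|=q$, and a positive integer $m$, such that every fibre of $g$ is the zero set in $\Sigma^{\ell}$ of a program over $\K$ with load at most $m$.
The \emph{cost} of the system is $m\ell|\Sigma|$.

We construct two families of systems in which $k$ is nearly the square of the cost.
Both use a simple principle.
If $\phi$ maps a set into a finite-dimensional space over a finite field, and any $k$ or fewer distinct points have linearly independent images, then composing $\phi$ with a uniformly random linear functional gives a $k$-wise independent function.

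A random choice of $\phi$ would do, but the programs must also be able to recognise $D$.
We therefore build $\phi$ in stages, using an independent function at one stage to obtain a better $\phi$ at the next.
This alternation is adapted from Christiani, Pagh, and Thorup \cite{CPT15}, who built on work of Siegel \cite{Sie04}.
Each of our stages raises the independence from $s\geq 2$ to $\lfloor 3s/2\rfloor\geq 4s/3$, so $O(\log k)$ stages are enough.
The implied constants in this section are absolute.

\begin{proposition}
\label{outer}
Let $W$ be a subspace of the $\nu\times\nu$ matrices over $\GF(p)$, with $\dim W\leq\nu^{2}/4$.
If $x$ and $y$ are independent uniform vectors in $\GF(p)^{\nu}$, then $\Pr(xy^{T}\in W)\leq 2p^{-\nu/2}$.
\end{proposition}

\begin{proof}
Let $W_{x}$ be the subspace $\{y\colon xy^{T}\in W\}$, and call $x$ \emph{heavy} if $\dim W_{x}>\nu/2$.
If $x_{1},\ldots,x_{j}$ are heavy and linearly independent, then the subspaces $\{x_{i}y^{T}\colon y\in W_{x_{i}}\}$ of $W$ form a direct sum, so $j\leq\nu/2$.
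Thus $x$ is heavy with probability at most $p^{-\nu/2}$.
When it is not heavy, $y$ lies in $W_{x}$ with probability at most $p^{-\nu/2}$.
\end{proof}

\begin{lemma}
\label{bilinear}
Assume that $\K$ has a subfield $\F$ of order $q=p^{f}\geq 3$, where $p$ is prime.
Let $h$ be a positive integer, and let $\nu=100hf$.
There is a $(\nu^{2}/4,q,h)$-system over $\K$ with cost $O(ph^{2}\nu\log^{2}\nu)$.
\end{lemma}

\begin{proof}
Fix a basis of $\F$ over $\GF(p)$, and use it to identify $\F^{100h}$ with $\GF(p)^{\nu}$.
We define random functions $g_{0},g_{1},\ldots$ from $\F^{h}$ to $\F$.
Let $g_{0}$ be a uniformly random affine function, which is $2$-wise independent.
Assume that $g_{i}$ is $s$-wise independent, where $2\leq s<\nu^{2}/4$.

\begin{claim}
There are functions $x,y\colon\F^{h}\to\F^{100h}=\GF(p)^{\nu}$, each of whose $\F$-valued coordinates is an outcome of $g_{i}$, such that for any $u\leq 3s/2$ distinct points $\alpha$, the matrices $\phi(\alpha)=x(\alpha)y(\alpha)^{T}$ span a space of dimension at least $3u/5$.
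\end{claim}

\begin{proof}
Use $200h$ independent copies of $g_{i}$ as the coordinates.
Consider $u\leq s$ distinct points, in a fixed order.
Their pairs $(x(\alpha),y(\alpha))$ are independent and uniform.
By Proposition~\ref{outer}, the probability that at least $u/10$ of their matrices lie in the span of their predecessors is at most
\[
2^{u}(2p^{-\nu/2})^{u/10}\leq(4q^{-5h})^{u}.
\]
There are at most $q^{hu}$ sets of $u$ points, and $\sum_{u\geq 1}(4q^{-4h})^{u}<1$.
So for some outcome, any $u\leq s$ points give dimension at least $9u/10$.
Then any $u\leq 3s/2$ points give dimension at least $\frac{9}{10}\min\{u,s\}\geq 3u/5$.
\end{proof}

Fix these functions, and call them $x_{i+1}$ and $y_{i+1}$.
The dimensions in the claim are the same over $\F$ as over $\GF(p)$.
For $\nu\times\nu$ matrices $B$ and $B'$ over $\F$, let $\langle B,B'\rangle$ be the sum of the products of corresponding entries.
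Let $N=5(h+2)$.

\begin{claim}
There are matrices $B_{1},\ldots,B_{N}$ over $\F$ such that the vectors
\[
\bigl(\langle B_{1},\phi(\alpha)\rangle\phi(\alpha),\ldots,\langle B_{N},\phi(\alpha)\rangle\phi(\alpha)\bigr)
\]
are linearly independent over $\F$, for any $u\leq 3s/2$ distinct points $\alpha$.
\end{claim}

\begin{proof}
Choose the matrices independently and uniformly.
Fix distinct points $\alpha_{1},\ldots,\alpha_{u}$ and non-zero coefficients $\lambda_{1},\ldots,\lambda_{u}\in\F$.
These give a linear dependency only if every $B_{j}$ is in the kernel of the linear map
\[
B\mapsto\sum_{e=1}^{u}\lambda_{e}\langle B,\phi(\alpha_{e})\rangle\phi(\alpha_{e}).
\]
This map has the matrix $G^{T}\operatorname{diag}(\lambda_{1},\ldots,\lambda_{u})G$, where $G$ is the $u\times\nu^{2}$ matrix whose rows list the entries of the matrices $\phi(\alpha_{e})$.
By Sylvester's rank inequality, its rank is at least $2(3u/5)-u=u/5$.
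So the dependency holds with probability at most $q^{-Nu/5}=q^{-(h+2)u}$.
There are at most $q^{(h+1)u}$ choices of points and coefficients, and $\sum_{u\geq 1}q^{-u}<1$.
\end{proof}

Fix these matrices, and let $C_{1},\ldots,C_{N}$ be independent uniformly random matrices over $\F$.
With $x=x_{i+1}(\alpha)$ and $y=y_{i+1}(\alpha)$, define
\[
g_{i+1}(\alpha)=\sum_{j=1}^{N}(x^{T}B_{j}y)(x^{T}C_{j}y).
\]
This function is $\lfloor 3s/2\rfloor$-wise independent.
After $L=O(\log\nu)$ stages, we reach a $(\nu^{2}/4)$-wise independent function $g_{L}$.

Let $\Sigma=\GF(p)$ and $\ell=hf+2\nu L$.
Let $D\subseteq\Sigma^{\ell}$ consist of the words
\[
(\alpha,x_{1}(\alpha),y_{1}(\alpha),\ldots,x_{L}(\alpha),y_{L}(\alpha)),\qquad\alpha\in\F^{h},
\]
and regard $g=g_{L}$ as a function on $D$.

Affine functions of the coordinates have programs with load one.
So does a bilinear form $x^{T}By$: a first layer of arcs reads $x$, a layer of constant arcs carries the entries of $B$, and a last layer reads $y$.
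Hence each outcome of each $g_{i}$ is computed, from the appropriate part of a word, by a program with load at most $2N$.
The set $D$ is defined by $200hL$ equations, each stating that an $\F$-valued coordinate of $x_{i+1}$ or $y_{i+1}$ is equal to a certain outcome of $g_{i}$.
A fibre is defined by one further equation.
By Proposition~\ref{closure}, it is the zero set of a program with load $O(hLN)=O(h^{2}\log\nu)$.
Since $\ell=O(\nu\log\nu)$, the cost is as stated.
\end{proof}

In an arbitrary field we cannot rely on arithmetic in a large finite subfield, so we use tables instead.
A table with $\nu^{2}$ entries can be consulted with only $O(\nu)$ reading arcs, if we split the address into two halves.

\begin{lemma}
\label{tables}
Let $h$ be a positive integer, and let $\nu=3^{e}$, where $e\geq 16$ is an integer.
Over every infinite field there is a $(3^{-30}\nu^{2},3,h)$-system with cost $O(h^{2}\nu\log^{3}\nu)$.
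\end{lemma}

\begin{proof}
Let $\Gamma=\GF(3)$ and $k=3^{-30}\nu^{2}$.
At stage $i$ we have fixed \emph{address functions} $c_{i,1},\ldots,c_{i,h}$, from $\Gamma^{h}$ to $\Gamma^{e}\times\Gamma^{e}$, and we put
\[
g_{i}(\alpha)=\sum_{j=1}^{h}\tau_{j}(c_{i,j}(\alpha)),
\]
where the \emph{tables} $\tau_{j}\colon\Gamma^{e}\times\Gamma^{e}\to\Gamma$ are independent and uniformly random.
Thus each point uses one entry from each table.
Assume that in every non-empty set of at most $s$ points, there is a point using an entry that is used by no other point of the set.
Then the incidence vectors of any $s$ or fewer points are linearly independent, so $g_{i}$ is $s$-wise independent.
To start, let $c_{0,j}(\alpha)$ be $\alpha_{j}$ followed by zeros.
Then $g_{0}$ is $2$-wise independent.

Assume that $g_{i}$ is $s$-wise independent, where $2\leq s<k$.
Use $2eh$ independent copies of $g_{i}$ as the digits of the functions $c_{i+1,j}$.
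Consider $u\leq s$ distinct points, and expose their $uh$ addresses one at a time.
Each repeats an earlier address in the same table with conditional probability at most $k/\nu^{2}=3^{-30}$.
The probability of at least $uh/10$ repeats is at most $2^{uh}3^{-3uh}$.
There are at most $3^{uh}$ sets of $u$ points, and $\sum_{u\geq 1}(2/9)^{uh}<1$.
So we can fix an outcome in which any $u\leq s$ points use at least $9uh/10$ distinct entries.
Then any $u\leq 3s/2$ points use at least $3uh/5>uh/2$ distinct entries, and so some entry is used only once.
Hence $g_{i+1}$ is $\lfloor 3s/2\rfloor$-wise independent.
After $L=O(\log\nu)$ stages, $g_{L}$ is $k$-wise independent.

Let $\Sigma=\{0,1\}$.
We encode $\alpha$ by recording each half of each address $c_{i,j}(\alpha)$, for $0\leq i\leq L$, as a \emph{block} of $\nu$ coordinates, indexed by $\Gamma^{e}$, with a single $1$ in the appropriate place.
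Let $D$ be the set of these encodings, and regard $g=g_{L}$ as a function on $D$.
Here $\ell=2h\nu(L+1)$.

Fix tables $\tau_{j}$ and an element $\gamma\in\Gamma$.
Consider a program with vertices $(j,\sigma)$, for $0\leq j\leq h$ and $\sigma\in\Gamma$, and vertices $(j,\sigma,\xi)$ and $(j,\sigma,\xi)'$, for $1\leq j\leq h$ and $\xi\in\Gamma^{e}$.
For all $j\geq 1$, $\sigma$, $\xi$, and $\eta$, it has the following arcs:
\begin{itemize}
\item from $(j-1,\sigma)$ to $(j,\sigma,\xi)$, labelled by coordinate $\xi$ of the first block for $c_{i,j}$;
\item from $(j,\sigma,\xi)$ to $(j,\sigma+\tau_{j}(\xi,\eta),\eta)'$, labelled by the constant $1$; and
\item from $(j,\sigma,\eta)'$ to $(j,\sigma)$, labelled by coordinate $\eta$ of the second block for $c_{i,j}$.
\end{itemize}
The source is $(0,0)$ and the sink is $(h,\gamma)$.
This program has load three.
If every block contains a single $1$, then over any field its value is $1$ when the addressed entries sum to $\gamma$, and $0$ otherwise.

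The set $D$ is defined by three kinds of condition.
First, each block contains a single $1$.
For one block, with coordinates $z_{1},\ldots,z_{\nu}$, this says that $\sum_{j}z_{j}\prod_{j'\neq j}(1-z_{j'})=1$.
The left side has a program with load three, whose two vertices in each layer record whether a $1$ has been seen.
The blocks are disjoint, so the construction in Proposition~\ref{closure} combines these conditions without increasing the load.
Second, the addresses at stage $0$ have the prescribed form.
This says that certain coordinates are zero, and needs load one.
Third, for each digit of each $c_{i+1,j}$, and each $\gamma\in\Gamma$, the sum of the coordinates in the relevant block whose index has $\gamma$ in that digit is equal to the value of the program above, for the tables that define the digit.
There are $6ehL$ such equations, each with bounded load.
A fibre needs one more equation, so its load is $O(ehL)=O(h\log^{2}\nu)$.
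The bound on the cost follows.
\end{proof}

\section{Proof of Theorem~\ref{tests}}
\label{final}

\begin{proposition}
\label{combine}
Let $d$, $R$, $c$, $k$, $q$, $a$, and $h$ be as in Lemma~\ref{restrict}.
Assume that there is a $(k,q,h)$-system over the infinite field $\K$ with cost at most $n/(8Rdh)$.
If a test of order $n$, depth at most $d$, and size at most $q^{ck}$ accepts every $\K$-representable matroid on $[n]$, then it accepts at least $2^{q^{a}}$ matroids on $[n]$.
\end{proposition}

\begin{proof}
Let the system consist of $D\subseteq\Sigma^{\ell}$, $g$, and $m$.
Put $m'=Rdhm+1$.
Then $(3m'+2)\ell|\Sigma|\leq 8Rdhm\ell|\Sigma|\leq n$, so we can apply Lemma~\ref{conceal} with $m'$ in place of $m$.
For each $x\in D$, replace the input $\Ind(B_{x})$ of the test by the negation of a new input $x$.
Replace every other input by its truth value in $M$.
We obtain a circuit on $D$ that is true on $Z$ exactly when the test accepts $M_{Z}$.

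Let $A$ and $\Lambda$ be given by Lemma~\ref{restrict}.
By Proposition~\ref{closure}, the set $A$ is the zero set of a program with load at most $Rdhm<m'$.
Hence $M_{A}$ is $\K$-representable, and the test accepts it.
It therefore accepts each of the distinct matroids $M_{A\cup Y}$, for $Y\subseteq\Lambda$.
\end{proof}

\begin{proof}[Proof of \textup{\Cref{tests}}]
Choose an integer $R\geq 7$ such that $(1+13/R)(1-\varepsilon/6)\leq 1$, and let $\delta=1/R$.
Let $c$ be given by Lemma~\ref{restrict}.
Implied constants may now depend on $d$, $\varepsilon$, and $\K$, and we assume that $n$ is large.

For (i), let $p$ be the characteristic of $\K$.
Assume that $\K$ has a subfield of order $q=p^{f}$, where
\[
n^{1-\varepsilon/3}\leq f\leq n^{1-\varepsilon/6}.
\]
This is true for infinitely many $n$, since each sufficiently large $f$ satisfies the inequalities for $n=\lfloor f^{1/(1-\varepsilon/3)}\rfloor$.
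If $\K$ is algebraically closed, it is true for all large $n$.
Let
\[
a=\lceil f^{3/R}\rceil,\qquad h=(Rd+2)a,\qquad\nu=100hf,\qquad k=\nu^{2}/4.
\]
Then $k^{1/R}=O(f^{2/R+6/R^{2}})$, and this exponent is less than $3/R$.
Also $ck\geq f^{2}\geq a$.
So \eqref{range} holds.
The cost of the system from Lemma~\ref{bilinear}, multiplied by $8Rdh$, is
\[
O(h^{3}\nu\log^{2}\nu)=O(f^{1+12/R}\log^{2}f),
\]
which is at most $f^{1+13/R}\leq n$.
Moreover, $q^{ck}\geq 2^{f^{3}}\geq 2^{n^{3-\varepsilon}}$ and $q^{a}\geq 2^{f}\geq 2^{n^{2\delta}}$.

For (ii), let $\nu$ be a power of three such that $n^{1-\varepsilon/3}\leq\nu\leq n^{1-\varepsilon/6}$.
Let
\[
q=3,\qquad a=\lceil\nu^{3/R}\rceil,\qquad h=(Rd+2)a,\qquad k=3^{-30}\nu^{2}.
\]
Again \eqref{range} holds.
The cost of the system from Lemma~\ref{tables}, multiplied by $8Rdh$, is $O(\nu^{1+9/R}\log^{3}\nu)$, which is at most $\nu^{1+13/R}\leq n$.
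This time $q^{ck}\geq 2^{n^{2-\varepsilon}}$ and $q^{a}\geq 2^{n^{2\delta}}$.

In either case, consider a test of order $n$ and depth at most $d$ that accepts every $\K$-representable matroid on $[n]$, and whose size does not exceed the bound in the theorem.
By Proposition~\ref{combine} and Nelson's theorem, it accepts at least
\[
2^{2^{n^{2\delta}}}-2^{n^{3}/4}\geq 2^{2^{n^{\delta}}}
\]
non-representable matroids.
So it is not accurate.
\end{proof}

\end{document}
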